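\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb CP}
\newcommand{\I}{\mathcal I^U}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title{Dualization invariance without elliptic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schreieder's theorem that the complex bordism ring modulo all differences $\PP(E)-\PP(E^\ast)$ becomes, after inverting $2$, a polynomial ring on generators of degrees $2$, $4$, $6$ and $8$, the isomorphism being given by his elliptic genus $\psi$.
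No elliptic functions are used: the dualization invariance of $\psi$ comes down to the fact that the derivative of a formal Laurent series has no residue.
Generators of the kernel come from Milnor hypersurfaces and one further bundle in each dimension.
\end{abstract}

\maketitle

\section{Introduction}

Several important genera are characterized by their behavior on projective bundles.
The model for such results is S.~Ochanine's theorem \cite{Och} from the 1980s: a rational genus of oriented manifolds vanishes on the projectivizations of all complex vector bundles of even rank if and only if its logarithm has the form $\int_0^y(1-2\delta t^2+\epsilon t^4)^{-1/2}\,dt$.

S.~Schreieder \cite{Sch} found a complex analogue in which the even quartic is replaced by a general one.
Let $\I\subset\Omega^U_\ast$ be the ideal generated by the classes $\PP(E)-\PP(E^\ast)$, where $E$ is any complex vector bundle over a stably almost complex manifold.
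Let $q_1,\dots,q_4$ be variables with $\deg q_i=2i$, and let $\psi:\Omega^U_\ast\otimes\Q\to\Q[q_1,q_2,q_3,q_4]$ be the genus with logarithm
\begin{equation}\label{eq:log}
g(y)=\int_0^y\frac{dt}{\sqrt{1+q_1t+q_2t^2+q_3t^3+q_4t^4}}\ .
\end{equation}
The purpose of this paper is to give a simpler proof of the main result of \cite{Sch}:

\begin{maintheorem}[Schreieder]
The genus $\psi$ induces an isomorphism of graded rings
\[
\left(\Omega^U_\ast/\I\right)\otimes\Z[1/2]\cong\Z[1/2][q_1,q_2,q_3,q_4]\ .
\]
\end{maintheorem}

The formal group law of $\psi$ has since been studied by M.~Bakuradze \cite{Bak} and by Bakuradze and V.~Vershinin \cite{BV}, but the only proof of the theorem known to us is the original one.
It has two steps: $\psi$ vanishes on $\I$, and $\I\otimes\Z[1/2]$ contains a polynomial generator in every complex dimension $m\geq5$.
We keep this plan and simplify both steps.

For the first step, Schreieder follows Ochanine's method.
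He expresses $\psi(\PP(E))$ by Lagrange interpolation, specializes the $q_i$ to generic complex numbers, and writes the characteristic series $y\,h(y)$ of $\psi$ in terms of the Weierstra\ss\ functions $\wp$ and $\sigma$, using a formula of R.~Jung.
This gives the poles and a symmetry of $h$, after which he applies the residue theorem on a torus.
We expand in the Chern roots of $E$ instead.
The terms which change sign under dualization are then multiples of the formal residues
\[
\res\left(h^{(a_1)}\cdots h^{(a_k)}\right)\qquad\text{with } a_1+\dots+a_k \text{ odd}.
\]
Since $(h')^2$ is a polynomial in $h$, each of these products is $h'$ times a polynomial in $h$.
It is therefore a derivative, and its residue is zero.

For the second step, Schreieder derives a general formula for the Thom--Milnor number $s_m$ of a projective bundle, combines its values on two families of split bundles to produce binomial coefficients, and treats even and odd $m$ separately.
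We use Milnor hypersurfaces, whose Thom--Milnor numbers are binomial coefficients to begin with.
For each $m\geq 5$ and each odd prime, a single bundle then suffices.

Several ingredients come from earlier work.
The residue formula in Lemma \ref{lem:residue} is a cohomological form of D.~Quillen's formula \cite{Qui}.
Example \ref{ex:milnor} is due to J.~Milnor, see \cite[Appendix D]{BP}, and these hypersurfaces play a similar role in the proof of Ochanine's theorem, see \cite[Chapter 4]{HBJ}.
Example \ref{ex:cube}, the sign rule in \eqref{eq:sm}, Lemma \ref{lem:low} and equation \eqref{eq:ode} all occur in \cite{Sch}, as does a special case of the standard computation \eqref{eq:binom}.
The shape of the higher derivatives of $h$ is familiar from the classical case of $\wp$.
All of these facts are proved below.
Apart from basic properties of Chern classes, we quote only the Milnor--Novikov theorem and Hirzebruch's description of genera, on which \cite{Sch} relies as well.

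\medskip
\paragraph{\textbf{Outline}}
Section \ref{sec:proj} contains the residue formula and two examples.
In section \ref{sec:psi} we prove the two properties of $\psi$ that we need, and in section \ref{sec:main} we deduce Theorem \ref{thm:main}.

\medskip
\paragraph{\textbf{Conventions}}
Manifolds are closed and stably almost complex, $\int_M$ is evaluation on the fundamental class, and $\PP(E)$ is the bundle of lines in $E$.
We write $\Lambda=\Z[1/2]$.
For a commutative ring $A$, we denote by $A((y))$ the ring of formal Laurent series with finite principal part, and by $\res:A((y))\to A$ the coefficient of $y^{-1}$.

\section{Projective bundles in complex bordism}\label{sec:proj}

\subsection{Generators and genera}
If $M$ has real dimension $2m>0$ and Chern roots $w_j$, its Thom--Milnor number is $s_m(M)=\int_M\sum_jw_j^m$.
This additive bordism invariant vanishes on products of positive-dimensional manifolds, and $s_m(\CP^m)=m+1$.
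Put $d_m=p$ if $m+1$ is a power of a prime $p$, and $d_m=1$ otherwise.

\begin{theorem}[Milnor, Novikov; see {\cite[pp.~117 and 128]{Sto}}]\label{thm:MN}
There are classes $z_m\in\Omega^U_{2m}$ with $s_m(z_m)=d_m$ such that $\Omega^U_\ast$ is the polynomial ring $\Z[z_1,z_2,\dots]$.
\end{theorem}

Let $R$ be a commutative $\Q$-algebra.
A genus is a ring homomorphism $\varphi:\Omega^U_\ast\otimes\Q\to R$.
By F.~Hirzebruch's theory \cite[Chapter 1]{HBJ}, genera correspond bijectively to power series $Q\in1+yR[[y]]$ through
\[
\varphi(M)=\int_MQ(TM)\ ,\qquad Q(TM):=\prod_jQ(w_j)\ .
\]
We always write $Q(y)=y\,h(y)$.
The series $1/h$ is then the compositional inverse of the logarithm $\sum_{m\geq0}\varphi(\CP^m)\,y^{m+1}/(m+1)$ of $\varphi$.

\subsection{A residue formula}
Fix a genus $\varphi$ with series $Q(y)=y\,h(y)$.
For a complex vector bundle $E\to B$ of rank $k\geq1$ with Chern roots $x_1,\dots,x_k$, define
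\begin{equation}\label{eq:rho}
\rho_n(E):=\sum_{a_1+\dots+a_k=n}\frac{x_1^{a_1}\cdots x_k^{a_k}}{a_1!\cdots a_k!}\,
\res\left(h^{(a_1)}\cdots h^{(a_k)}\right)\ ,
\end{equation}
where $h^{(a)}$ is the $a$-th derivative of $h\in R((y))$.
The sum is symmetric in the roots and so defines a class in $H^{2n}(B;R)$.

\begin{lemma}\label{lem:residue}
We have
\[
\varphi(\PP(E))=\sum_{n\geq0}\int_BQ(TB)\,\rho_n(E)
\quad\text{and}\quad
\varphi(\PP(E^\ast))=\sum_{n\geq0}(-1)^n\int_BQ(TB)\,\rho_n(E)\ .
\]
\end{lemma}

\begin{proof}
Let $A=H^{\mathrm{even}}(B;R)$ and $D=\prod_l(y+x_l)\in A[y]$.
The even cohomology of $\PP(E)$ is $A[y]/(D)$, where $y=c_1(\mathcal O(1))$, and integration over the fiber sends $y^{k-1}$ to $1$ and lower powers of $y$ to $0$.
As the Chern classes of $E$ are nilpotent, $D$ has an inverse in $y^{-k}+y^{-k-1}A[y^{-1}]$.
It follows that
\begin{equation}\label{eq:push}
\int_{\PP(E)}F=\int_B\res\,(F/D)\qquad\text{for all }F\in A[[y]]\ .
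\end{equation}
Indeed, the two sides agree on polynomials of degree less than $k$, and both vanish on $D\cdot A[[y]]$.
Every $F$ is a sum of two such elements, because $D$ is monic and divides a power of $y$.

By the Euler sequence, $T\PP(E)$ is stably isomorphic to $TB\oplus(E\otimes\mathcal O(1))$.
Hence $\varphi(\PP(E))$ is the integral of $F=Q(TB)\prod_lQ(y+x_l)$, and \eqref{eq:push} gives
\[
\varphi(\PP(E))=\int_BQ(TB)\,\res\prod_{l=1}^kh(y+x_l)\ .
\]
Now insert the Taylor expansions $h(y+x_l)=\sum_ah^{(a)}(y)\,x_l^a/a!$, which are finite because the $x_l$ are nilpotent.
This proves the first formula.
The second follows since $E^\ast$ has Chern roots $-x_1,\dots,-x_k$.
\end{proof}

\subsection{Two Thom--Milnor numbers}
In real dimension $2m$, the number $s_m$ agrees with the genus given by $Q=1+y^m$, that is, by $h=y^{-1}+y^{m-1}$.
Suppose that $\PP(E)$ has real dimension $2m$ and that $B$ has real dimension $2n<2m$.
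Then $Q(TB)=1$, so Lemma \ref{lem:residue} for this $h$ reads
\begin{equation}\label{eq:sm}
s_m(\PP(E))=\int_B\rho_n(E)=(-1)^ns_m(\PP(E^\ast))\ .
\end{equation}

\begin{example}\label{ex:cube}
Let $m\geq5$, let $L_1,L_2,L_3$ be the pullbacks of $\mathcal O(1)$ from the factors of $B=(\CP^1)^3$, and let $E=L_1\oplus L_2\oplus L_3\oplus\underline{\C}^{m-5}$.
Then $s_m(\PP(E))=2(m+1)$.
\end{example}

\begin{proof}
The only nonzero cubic monomial in the Chern roots is $x_1x_2x_3$, and its integral is $1$.
By \eqref{eq:sm}, the number in question is therefore
\[
\res\left((h')^3h^{m-5}\right)
=-\res\frac{\left(1-(m-1)y^m\right)^3(1+y^m)^{m-5}}{y^{m+1}}
=3(m-1)-(m-5)\ .\qedhere
\]
\end{proof}

\begin{example}\label{ex:milnor}
Let $2\leq i\leq j$ and $i+j=m+1$.
Let $E\to\CP^i$ be the rank $j$ bundle whose fiber over $[u_0:\dots:u_i]$ is the hyperplane $u_0v_0+\dots+u_iv_i=0$ in the space $\C^{j+1}$ with coordinates $v_0,\dots,v_j$.
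Then $s_m(\PP(E))=-\binom{m+1}{i}$.
\end{example}

\begin{proof}
The manifold $\PP(E)$ is the Milnor hypersurface, a smooth hypersurface of bidegree $(1,1)$ in $\CP^i\times\CP^j$.
If $\xi$ and $\eta$ are the hyperplane classes of the factors, then
\[
s_m(\PP(E))=\int_{\CP^i\times\CP^j}(\xi+\eta)\left((i+1)\xi^m+(j+1)\eta^m-(\xi+\eta)^m\right)\ .
\]
Since $i,j<m$, we have $\xi^m=\eta^m=0$, and the claim follows.
\end{proof}

\section{Two properties of the $\psi$-genus}\label{sec:psi}

From now on $R=\Q[q_1,q_2,q_3,q_4]$, and $Q$, $h$ and $\rho_n$ refer to the genus $\psi$ defined by \eqref{eq:log}.

\begin{lemma}\label{lem:low}
The elements $\psi(\CP^1),\dots,\psi(\CP^4)$ are homogeneous of degrees $2,4,6,8$, and they are algebraically independent generators of the $\Lambda$-algebra $\Lambda[q_1,q_2,q_3,q_4]$.
\end{lemma}

\begin{proof}
By \eqref{eq:log}, $\psi(\CP^m)$ is the coefficient of $t^m$ in $(1+q_1t+\dots+q_4t^4)^{-1/2}$, which has degree $2m$.
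The coefficients $\binom{-1/2}{r}=(-1/4)^r\binom{2r}{r}$ of the binomial series lie in $\Lambda$.
Hence $\psi(\CP^m)\in-\frac12q_m+\Lambda[q_1,\dots,q_{m-1}]$ for $1\leq m\leq4$.
This triangular change of variables is invertible over $\Lambda$.
\end{proof}

The next lemma takes the place of the theory of elliptic functions.

\begin{lemma}\label{lem:parity}
If $a_1+\dots+a_k$ is odd, then $\res\left(h^{(a_1)}\cdots h^{(a_k)}\right)=0$.
\end{lemma}

\begin{proof}
The series $f=1/h$ satisfies $g(f(y))=y$, so that $(f')^2=1+q_1f+\dots+q_4f^4$.
Division by $f^4$ gives
\begin{equation}\label{eq:ode}
(h')^2=P(h)\ ,\qquad P(t):=t^4+q_1t^3+q_2t^2+q_3t+q_4\ .
\end{equation}
Differentiating and cancelling $2h'\neq0$ in the domain $R((y))$, we also get $h''=\frac12P'(h)$.

Consider the subspaces $V_0=R[h]$ and $V_1=h'R[h]$ of $R((y))$, indexed modulo $2$.
Since $(h')^2$ and $h''$ lie in $V_0$, we have $V_aV_b\subseteq V_{a+b}$, and differentiation maps $V_a$ into $V_{a+1}$.
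Thus $h^{(a)}\in V_a$, and the product in the lemma lies in $V_1$.
Every element of $V_1$ is a derivative, because $h'h^r=\left(h^{r+1}/(r+1)\right)'$, and so has residue zero.
\end{proof}

\section{The universal dualization invariant genus}\label{sec:main}

\begin{theorem}[Schreieder]\label{thm:main}
The genus $\psi$ induces an isomorphism of graded rings
\[
\left(\Omega^U_\ast/\I\right)\otimes\Z[1/2]\cong\Z[1/2][q_1,q_2,q_3,q_4]\ .
\]
\end{theorem}

As in \cite{Sch}, the theorem follows from two propositions.
Their proofs are given in subsections \ref{subsec:gen} and \ref{subsec:van}.

\begin{proposition}\label{prop:gen}
For every $m\geq5$ there is an element $\alpha_m\in\I\otimes\Lambda$ of degree $2m$ with $s_m(\alpha_m)=d_m$.
\end{proposition}

\begin{proposition}\label{prop:van}
The genus $\psi$ vanishes on $\I$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\alpha_m$ from Proposition \ref{prop:gen} for $m\geq5$, and put $\alpha_m=\CP^m$ for $m\leq4$.
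In the latter range $s_m(\alpha_m)=2,3,4,5$ and $d_m=2,3,2,5$.
So $s_m(\alpha_m)/d_m$ is a unit of $\Lambda$ for every $m$.
By Theorem \ref{thm:MN}, $\alpha_m$ equals this unit times $z_m$, plus a polynomial in $z_1,\dots,z_{m-1}$.
Hence the $\alpha_m$ generate the $\Lambda$-algebra $\Omega^U_\ast\otimes\Lambda$.

By Proposition \ref{prop:van} we have homomorphisms
\[
\Lambda[t_1,t_2,t_3,t_4]\xrightarrow{\ t_m\mapsto\CP^m\ }
\left(\Omega^U_\ast/\I\right)\otimes\Lambda
\xrightarrow{\ \psi\ }\Q[q_1,q_2,q_3,q_4]\ ,
\]
where $\deg t_m=2m$.
The first is surjective, since $\alpha_m$ is zero in the quotient for $m\geq5$.
By Lemma \ref{lem:low}, the composite is a graded isomorphism onto $\Lambda[q_1,q_2,q_3,q_4]$.
Therefore so is the second map.
\end{proof}

\subsection{Generators in the ideal}\label{subsec:gen}

\begin{proof}[Proof of Proposition \ref{prop:gen}]
Put $N=m+1$.
The values of $s_m$ on the degree $2m$ part of $\I\otimes\Lambda$ form an ideal $J\subseteq\Lambda$.
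By \eqref{eq:sm}, it contains $2s_m(\PP(E))$ whenever the base of $E$ has odd complex dimension less than $m$.
Using Example \ref{ex:cube} for $i=1$ and Example \ref{ex:milnor} for $i\geq3$, we obtain
\[
\binom Ni\in J\qquad\text{for all odd } i \text{ with } 1\leq i\leq N/2\ .
\]
Given an odd prime $p$, let $i$ be the largest power of $p$ that is a proper divisor of $N$, possibly $i=1$.
Then $i$ is odd and $i\leq N/2$.
For $0<l<i$, the $p$-adic valuations satisfy $v_p(l)<v_p(N)$, and so $v_p(N-l)=v_p(l)$.
Consequently
\begin{equation}\label{eq:binom}
v_p\binom Ni=v_p\left(\frac Ni\prod_{l=1}^{i-1}\frac{N-l}{l}\right)=v_p(N/i)=v_p(d_m)\ ,
\end{equation}
as the last two terms both equal $1$ if $N$ is a power of $p$, and $0$ otherwise.
Thus a generator of the principal ideal $J$ has valuation at most $v_p(d_m)$ at every odd prime $p$.
It therefore divides $d_m$ in $\Lambda$, which means that $d_m\in J$.
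\end{proof}

\subsection{Vanishing on the ideal}\label{subsec:van}

\begin{proof}[Proof of Proposition \ref{prop:van}]
By Lemma \ref{lem:parity}, every summand of \eqref{eq:rho} is zero when $n$ is odd.
Lemma \ref{lem:residue} therefore gives, for every complex vector bundle $E\to B$,
\[
\psi(\PP(E))-\psi(\PP(E^\ast))=2\sum_{n\text{ odd}}\int_BQ(TB)\,\rho_n(E)=0\ .\qedhere
\]
\end{proof}

\begin{remark}
The proof applies unchanged to any homogeneous subideal of $\I$ which contains $\PP(E)-\PP(E^\ast)$ for the bundles of Example \ref{ex:cube} and those of Example \ref{ex:milnor} with $i$ odd.
These differences therefore generate $\I\otimes\Lambda$.
In particular, we also recover Schreieder's observation that the theorem remains true if $\I$ is defined using only holomorphic bundles over smooth projective varieties.
\end{remark}

\end{document}
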